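\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\bb}{{\boldsymbol{\beta}}}
\newcommand{\bc}{{\boldsymbol{\gamma}}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\triv}{\chi_{\mathrm{triv}}}
\newcommand{\tO}{\widetilde{\Omega}}
\DeclareMathOperator{\Hom}{Hom}
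\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{A short computation of the Hecke action on first pro-$p$-Iwahori cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_1$ be a pro-$p$-Iwahori subgroup of a split reductive $p$-adic group with irreducible root system, where $p\geq 5$, and let $C$ be an algebraically closed field of characteristic $p$. Kozio\l{} determined $\HH^1(I_1,C)$ as a module over the pro-$p$-Iwahori--Hecke algebra. We give a shorter, self-contained proof of his theorem. The main step is to choose coset representatives inside the negative root subgroup and the torus, which removes all structure constants from the calculation of the Hecke operators.
\end{abstract}

\maketitle

\section{Introduction}

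Let $G$ be a split connected reductive group over a finite extension $F$ of $\qp$, let $I_1\subset G$ be a pro-$p$-Iwahori subgroup, and let $C$ be an algebraically closed field of characteristic $p$. Taking $I_1$-invariants sends smooth $C$-representations of $G$ to right modules over the Hecke algebra $\cH$ of $I_1$. This functor is not exact. Schneider \cite{Sch} proved that, for torsion-free $I_1$, its derived version is an equivalence onto the derived category of a differential graded Hecke algebra. One is thus led to study the $\cH$-modules $\HH^i(I_1,\pi)$, beginning with the trivial representation $\pi=C$. In degree one the answer is due to Kozio\l{} \cite[Theorem 6.4]{Koz}, and the purpose of this note is to simplify its proof.

\begin{thm*}[Theorem \ref{main}]
Assume that $p\geq5$ and that the root system $\Phi$ of $G$ is irreducible.
\begin{enumerate}[(a)]
\item If $F=\qp$ and $\Phi=\{\pm\alpha\}$, with $\alpha$ positive, then
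$$\HH^1(I_1,C)\cong\triv^{\oplus a}\oplus\Ind_B^G(\overline{\alpha})^{I_1},$$
and the last summand is a simple $\cH$-module.
\item In all other cases,
$$\HH^1(I_1,C)\cong\triv^{\oplus a}\oplus\bigoplus_{\ba\in\Pi_\aff/\Omega}\ \bigoplus_{r=0}^{f-1}\fm_{\ba,r},$$
where the $\fm_{\ba,r}$ are simple supersingular $\cH$-modules.
\end{enumerate}
\end{thm*}

Here $\triv$ is the trivial character of $\cH$, the multiplicity $a$ is read off from a maximal torus, $f$ is the residue degree of $F$, and $\Pi_\aff/\Omega$ is the set of simple affine roots modulo the elements of length zero. Theorem \ref{main} also describes the modules $\fm_{\ba,r}$. The group $I_1$ is allowed to have torsion.

The proof in \cite{Koz} computes the transfer cocycle of each simple reflection on the torus and on all root subgroups of $I_1$, expanding it by Chevalley's commutator formula. It also determines the commutator subgroup of $I_1$ and tracks the signs of a Chevalley system under $\Omega$. For the identification in (a) it refers to a proof in the sequel \cite{Koz2}. We replace these steps by three observations.

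\begin{enumerate}[(1)]
\item For distinct simple affine roots $\ba$ and $\bb$, the group $U_\bb$ commutes with $U_{-\ba}$. We therefore represent the cosets in $I_1s_\ba I_1$ by $s_\ba$ and by elements of $T_0U_{-\ba}$, rather than by elements of $s_\ba U_\ba$. On $U_\bb$ the Hecke operator then becomes conjugation by $s_\ba$ plus a sum of roots of unity (Lemma \ref{reflection}). This works uniformly in all types.
\item A central idempotent of $\cH$ splits off the classes that extend to homomorphisms $G\to C$. These give $\triv^{\oplus a}$ for formal reasons, so no cocycle has to be computed on the torus (Lemma \ref{split}).
\item In case (a), evaluating a class on generators of the root subgroups of $I_1$ gives an explicit isomorphism with the invariants of the principal series (Lemma \ref{ps}).
\end{enumerate}

Several ingredients are not new. The basis of $\HH^1(I_1,C)$ and the formula in Lemma \ref{reflection}(a) appear in \cite{Koz}, and the case of $\mathrm{SL}_2$ is close to calculations in \cite{OS1}. Lemma \ref{nonsimple} is part of the known description of the Frattini quotient of $I_1$ (\cite{CR}, \cite{Loi}, \cite[Lemma 5.1]{Koz}). We prove it by the usual descending induction, which is shorter when run on affine roots. The matrix identity behind (1) is the one that yields the quadratic relations in $\cH$ (see \cite[\S2.1]{OS2}). The map in (3) imitates the restriction of a cohomology class of a modular curve to the cusps.

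For completeness we also prove the companion result \cite[Theorems 7.1 and 7.2]{Koz}.

\begin{thm*}[Theorem \ref{duality}]
If moreover $I_1$ is torsion-free, of dimension $d$, then $\HH^d(I_1,C)\cong\triv$ and $\HH^i(I_1,C)^*\cong\HH^{d-i}(I_1,C)$ as $\cH$-modules.
\end{thm*}

We claim no novelty for this part. It rests on the triviality of the orientation character of $G$, for which see Schneider--Sorensen \cite{SS} and the appendix with Schwein to \cite{KOS}; see also \cite{OS2} for the duality. It is not used in the proof of the first theorem.

\section{Notation and preliminaries}

\subsection{Basic notation}
Throughout, $p\geq5$. We write $\fo$, $\fp$, $\varpi$ and $k_F$ for the integers of $F$, the maximal ideal, a uniformizer and the residue field, and put $q=p^f=|k_F|$. When $F=\qp$ we take $\varpi=p$. Reduction modulo $\fp$ is denoted by a bar, and we fix an embedding $k_F\subset C$. Let $\mu\subset\fo^\times$ be the group of $(q-1)$-th roots of unity. Since $q-1\geq4$,
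\begin{equation}\label{sum}
\sum_{z\in\mu}z^j=0\qquad\text{for }0<|j|\leq3.
\end{equation}

Let $G=\bG(F)$, with $\bG$ split, connected and reductive. Fix a split maximal torus $T=\bT(F)$, with normalizer $N$, and a Borel subgroup $B\supset T$. The root system $\Phi$ is assumed irreducible; $\Phi^+$, $\Pi$ and $\alpha_0$ denote the positive roots, the simple roots and the highest root. Let $T_0$ be the maximal compact subgroup of $T$, let $T_1$ be its maximal pro-$p$ subgroup, and set
$$\overline{T}_1:=T_1/\langle\alpha^\vee(1+\fp):\alpha\in\Phi\rangle,\qquad a:=\dim_C\Hom^{\mathrm{cts}}(\overline{T}_1,C).$$
For $\alpha\in\Phi$, the character $\overline{\alpha}:T\to C^\times$ sends $t$ to the reduction of $\varpi^{-\val(\alpha(t))}\alpha(t)$. For $F=\qp$ this is $\alpha$ followed by the mod-$p$ cyclotomic character. Finally, fix a Chevalley system of root homomorphisms $u_\alpha:F\to G$.

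\subsection{Affine roots}
An affine root $\ba=(\alpha,\ell)\in\Phi\times\bbZ$ is viewed as the affine function $\alpha+\ell$. The gradients of $\ba,\bb,\bc$ are always written $\alpha,\beta,\gamma$. Put $u_\ba(x):=u_\alpha(\varpi^\ell x)$ and $U_\ba:=u_\ba(\fo)$.

The simple affine roots are $\Pi_\aff:=(\Pi\times\{0\})\cup\{(-\alpha_0,1)\}$. Each affine root is uniquely an integral combination of these, and the coefficients are either all $\geq0$ (the root is then \emph{positive}) or all $\leq 0$. Their sum is the \emph{height}. The constant function $1=(-\alpha_0,1)+(\alpha_0,0)$ has height at least $2$, with equality only in type $A_1$. Hence, for $\ba\in\Pi_\aff$ and $m\geq1$, the roots $\pm\ba+m$ are positive, and
\begin{equation}\label{shift}
\ba+m\notin\Pi_\aff,\qquad\qquad -\ba+m\in\Pi_\aff\iff m=1\text{ and $\Phi$ is of type }A_1.
\end{equation}
In particular, distinct $\ba,\bb\in\Pi_\aff$ have distinct gradients, which are opposite only in type $A_1$. They satisfy $-3\leq\langle\beta,\alpha^\vee\rangle\leq0$.

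The group $N$ acts on affine roots through $W:=N/T_0$, in such a way that $nu_\ba(y)n^{-1}=u_{n\ba}(\varepsilon y)$ for a unit $\varepsilon$ depending on $n$ and $\ba$. The group $W$ is generated by the finite Weyl group, which does not change $\ell$, and by the elements $t\in T$, which add $\val(\alpha(t))$ to $\ell$. Let $\Omega\subset W$ be the stabilizer of $\Pi_\aff$, and let $\tO\supset T_0$ be its preimage in $N$.

\subsection{Relations}
For each $\ba$ there is a homomorphism $\varphi_\ba:\mathrm{SL}_2(F)\to G$ which restricts to $u_\ba$, $u_{-\ba}$ and $\alpha^\vee$ on the upper unipotent, lower unipotent and diagonal matrices. For $d\neq0$ we have
\begin{equation}\label{gauss}
\varphi_\ba\begin{pmatrix}*&b\\c&d\end{pmatrix}=u_\ba(b/d)\,\alpha^\vee(d^{-1})\,u_{-\ba}(c/d).
\end{equation}
The element $s_\ba:=\varphi_\ba\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)=u_\ba(1)u_{-\ba}(-1)u_\ba(1)\in N$ acts on affine roots by $\bb\mapsto\bb-\langle\beta,\alpha^\vee\rangle\ba$. It satisfies $s_\ba^2\in T_0$ and $s_\ba u_\ba(x)s_\ba^{-1}=u_{-\ba}(-x)$.

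For $\beta\neq\pm\alpha$, Chevalley's formula \cite[Chapters 1 and 3]{Ste} reads
\begin{equation}\label{comm}
[u_\ba(x),u_\bb(y)]=\prod_{i,j\geq1,\ i\alpha+j\beta\in\Phi}u_{i\ba+j\bb}(c_{ij}x^iy^j),
\end{equation}
with $c_{ij}\in\bbZ$. If $\alpha+\beta\in\Phi$, then $c_{11}\in\{\pm1,\pm2,\pm3\}\subset\fo^\times$.

\subsection{The pro-$p$-Iwahori subgroup}\label{iwahori}
The group $I_1$ is generated by $T_1$ and the $U_\ba$ with $\ba$ positive, and it is normalized by $\tO$. We use two standard facts of Bruhat--Tits theory (see \cite[Lemma 2.3, Corollary 2.5 and its proof]{OS2}). First, multiplication is a homeomorphism
$$\prod_{\alpha\in\Phi^+}u_{-\alpha}(\fp)\times T_1\times\prod_{\alpha\in\Phi^+}u_\alpha(\fo)\longrightarrow I_1.$$
Second, for $\ba\in\Pi_\aff$ the subgroup $K_\ba:=I_1\cap s_\ba^{-1}I_1s_\ba$ is normal in $I_1$. It contains $T_1$ and $U_\bb$ for every positive $\bb\neq\ba$, and $u_\ba$ induces an isomorphism $k_F\cong I_1/K_\ba$.

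\section{Hecke algebras}

\subsection{Definitions}
The algebra $\cH$ consists of the compactly supported $I_1$-biinvariant functions $G\to C$, under convolution. Write $\T_g$ for the characteristic function of $I_1gI_1$. The $\T_n$ with $n\in N$ span $\cH$. The $\T_{s_\ba}$ with $\ba\in\Pi_\aff$ and the $\T_\omega$ with $\omega\in\tO$ generate it, and $\T_\omega\T_g=\T_{\omega g}$, $\T_g\T_\omega=\T_{g\omega}$ (see \cite{Vig1}). Since $N$ normalizes $T_0$ and $T_1$, the idempotent
$$e:=|T_0/T_1|^{-1}\sum_{t\in T_0/T_1}\T_t$$
is central. The trivial character is given by $\triv(\T_g)=|I_1\backslash I_1gI_1|$.

\subsection{Supersingular modules}\label{ss}
Let $\cH_\aff$ be the subalgebra generated by the $\T_{s_\ba}$ and the $\T_t$ with $t\in T_0$. As in \cite{Koz}, we use Vign\'eras's criterion \cite[Corollary 6.13 and Theorem 6.15]{Vig3}. For irreducible $\Phi$, it says that a simple $\cH$-module is supersingular if and only if it contains a character of $\cH_\aff$ which is not a twist of the trivial or the sign character. All we need to know about these twists is that they take the value $1$ on $\T_{\alpha^\vee(z)}$ for $\alpha\in\Phi$ and $z\in\mu$.

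\subsection{Hecke action on cohomology}
The operator $\T_g$ acts on the right on $I_1$-cohomology as $\cores\circ\, g_*^{-1}\circ\res$, where one restricts to $I_1\cap gI_1g^{-1}$. To make this explicit, write $I_1gI_1=\bigsqcup_{x\in\cX}I_1g_x$. If $\pi$ is a smooth representation and $v\in\pi^{I_1}$, then $v\cdot\T_g=\sum_xg_x^{-1}v$. Each $h\in I_1$ permutes $\cX$ by the rule $I_1g_xh=I_1g_{x(h)}$, and for $\eta\in\HH^1(I_1,C)=\Hom^{\mathrm{cts}}(I_1,C)$ we have the transfer formula
\begin{equation}\label{transfer}
(\eta\cdot\T_g)(h)=\sum_{x\in\cX}\eta\big(g_xhg_{x(h)}^{-1}\big).
\end{equation}
Replacing $g_x$ by $k_xg_x$ with $k_x\in I_1$ changes the sum by $\sum_x(\eta(k_x)-\eta(k_{x(h)}))=0$. \emph{We may therefore adapt the representatives to the element $h$.} For $\omega\in\tO$ the formula is $(\eta\cdot\T_\omega)(h)=\eta(\omega h\omega^{-1})$.

\section{Calculations for simple reflections}

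Fix $\ba\in\Pi_\aff$ and put $s=s_\ba$. By Subsection \ref{iwahori}, the cosets in $I_1\backslash I_1sI_1$ are represented by
\begin{equation}\label{first}
su_\ba(x),\qquad x\in\mu\cup\{0\}.
\end{equation}
For $z\in\mu$, equation \eqref{gauss} gives $su_\ba(-z^{-1})=u_\ba(z)\alpha^\vee(z)u_{-\ba}(-z)$, and $u_\ba(z)\in I_1$. So a second set of representatives is
\begin{equation}\label{second}
s\qquad\text{and}\qquad\alpha^\vee(z)u_{-\ba}(-z),\quad z\in\mu.
\end{equation}

\begin{lemma}\label{reflection}
Let $\eta\in\HH^1(I_1,C)$.
\begin{enumerate}[(a)]
\item If $h\in U_\ba$, then $(\eta\cdot\T_s)(h)=\eta(sh^qs^{-1})$.
\item If $h\in U_\bb$ with $\ba\neq\bb\in\Pi_\aff$, then $(\eta\cdot\T_s)(h)$ equals $\eta(shs^{-1})$ when $\langle\beta,\alpha^\vee\rangle<0$, and $0$ when $\langle\beta,\alpha^\vee\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use the representatives \eqref{first}. The $q$ elements $g_xhg_{x(h)}^{-1}$ lie in the abelian group $sU_\ba s^{-1}$. Since $x\mapsto x(h)$ is a permutation, their product is $sh^qs^{-1}$.

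(b) The groups $U_\bb$ and $U_{-\ba}$ commute. This is clear if $\beta=-\alpha$. Otherwise it follows from \eqref{comm}, because for $i,j\geq1$ the function $i\bb-j\ba$ has coefficients of both signs and so is not an affine root.

Let $h=u_\bb(y)$ and $m=-\langle\beta,\alpha^\vee\rangle\in\{0,1,2,3\}$. Conjugating $h$ by the representatives \eqref{second} gives $shs^{-1}\in U_{\bb+m\ba}$ and the elements $u_\bb(z^{-m}y)$. These all lie in $I_1$, so $h$ fixes every coset, and
$$(\eta\cdot\T_s)(h)=\eta(shs^{-1})+\eta\Big(u_\bb\Big(y\sum_{z\in\mu}z^{-m}\Big)\Big).$$
If $m>0$, the last term vanishes by \eqref{sum}. If $m=0$, then $s$ normalizes $U_\bb$. Hence $U_\bb$ also commutes with $sU_{-\ba}s^{-1}=U_\ba$, and therefore with $s$. The right side is then $q\eta(h)=0$.
\end{proof}

\section{Homomorphisms on $I_1$}

Let $M\subset\HH^1(I_1,C)$ be the space of homomorphisms that vanish on $T_1$.

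\begin{lemma}\label{split}
The space $M$ is an $\cH$-submodule, and $\HH^1(I_1,C)\cong\triv^{\oplus a}\oplus M$.
\end{lemma}

\begin{proof}
The idempotent $e$ averages over conjugation by $T_0$. Its image $E$ is thus the space of $T_0$-invariant homomorphisms, and $\eta\cdot e$ agrees with $\eta$ on $T_1$. Choose $z\in\mu$ with $z^2-1\in\fo^\times$. An element of $E$ takes the same value on $u_\ba(z^2y)$ and $u_\ba(y)$, so it kills $U_\ba$ for every positive $\ba$. It is therefore determined by its restriction to $T_1$, and $M$ is the kernel of $e$. As $e$ is central, $\HH^1(I_1,C)=E\oplus M$ as $\cH$-modules.

For $\alpha\in\Phi^+$ and $y\in\fp$, applying \eqref{gauss} to $u_{-\alpha}(y)u_\alpha(1)$ shows that $\alpha^\vee(1+y)$ lies in the group generated by $u_\alpha(\fo)$ and $u_{-\alpha}(\fp)$. So restriction embeds $E$ in $\Hom^{\mathrm{cts}}(\overline{T}_1,C)$.

Conversely, let $\theta\in\Hom^{\mathrm{cts}}(\overline{T}_1,C)$. Using $T=X_*(\bT)\otimes F^\times$ and a projection $F^\times\to1+\fp$, extend $\theta$ to a homomorphism on $T$ which kills all $\alpha^\vee(F^\times)$. Let $G'\subset G$ be the image of the $F$-points of the simply connected cover of the derived group. This normal subgroup contains the root subgroups, so $G=TG'$. Moreover $T\cap G'$ is generated by the $\alpha^\vee(F^\times)$, since the preimage of $\bT$ in the cover is a torus whose cocharacter lattice is the coroot lattice. Hence $\theta$ extends to a homomorphism $G\to C$ trivial on $G'$. It is continuous on $I_1$ by the product decomposition of Subsection \ref{iwahori}. By \eqref{transfer},
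$$(\theta\cdot\T_g)(h)=\sum_{x\in\cX}\big(\theta(g_x)+\theta(h)-\theta(g_{x(h)})\big)=\triv(\T_g)\theta(h).$$
In particular $\theta|_{I_1}\in E$. These restrictions therefore exhaust $E$, and $E\cong\triv^{\oplus a}$.
\end{proof}

\begin{lemma}\label{nonsimple}
Every $\eta\in\HH^1(I_1,C)$ vanishes on $U_\bc$ when $\bc$ is positive and not simple.
\end{lemma}

\begin{proof}
The kernel of $\eta$ is open, so it contains $U_\bc$ for all $\bc$ of large height. We argue by descending induction on the height. As $\gamma$ is a nonnegative combination of gradients of simple affine roots, it has positive inner product with the gradient $\alpha$ of some $\ba\in\Pi_\aff$.

If $\gamma=\alpha$, then $U_\bc\subset u_\ba(\fp)$. This group consists of the commutators $[\alpha^\vee(1+\varpi),u_\ba(y)]=u_\ba((2\varpi+\varpi^2)y)$ with $y\in\fo$, so $\eta$ kills it.

If $\gamma\neq\alpha$, then $\bb:=\bc-\ba$ is an affine root with $\beta\neq\pm\alpha$. It is positive because its height is. By \eqref{comm}, for $y\in\fo$ the commutator $[u_\ba(1),u_\bb(y)]$ is a product of $u_\bc(c_{11}y)$ and elements of groups $U_{\bc'}$ with $\bc'$ higher than $\bc$. Hence $\eta(u_\bc(c_{11}y))=0$, and $c_{11}$ is a unit.
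\end{proof}

For $\ba\in\Pi_\aff$ and $0\leq r\leq f-1$, let $\eta_{\ba,r}\in M$ be the projection $I_1\to I_1/K_\ba\cong k_F$ followed by $x\mapsto x^{p^r}$. It sends $u_\ba(y)$ to $\overline{y}^{p^r}$ and kills $U_\bb$ for all other $\bb\in\Pi_\aff$.

\begin{cor}\label{basis}
An element of $M$ is determined by its restrictions to the $U_\ba$ with $\ba\in\Pi_\aff$. The $\eta_{\ba,r}$ form a basis of $M$.
\end{cor}

\begin{proof}
The first claim follows from Lemma \ref{nonsimple}. By the same lemma, the restriction to $U_\ba$ factors through $U_\ba/U_{\ba+1}\cong k_F$. The maps $x\mapsto x^{p^r}$ form a basis of $\Hom(k_F,C)$.
\end{proof}

\section{First cohomology}

We call the case in which $F=\qp$ and $\Phi$ is of type $A_1$ \emph{exceptional}. In that case $\ba\mapsto\ba^*:=-\ba+1$ swaps the two simple affine roots.

\begin{lemma}\label{action}
Let $\ba\in\Pi_\aff$.
\begin{enumerate}[(a)]
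\item Outside the exceptional case, $M\cdot\T_{s_\ba}=0$. In the exceptional case, $\eta_{\ba,0}\cdot\T_{s_\ba}=0$ and $\eta_{\ba^*,0}\cdot\T_{s_\ba}=-\eta_{\ba,0}$.
\item For $\omega\in\tO$, the class $\eta_{\ba,r}\cdot\T_\omega$ is a nonzero multiple of $\eta_{\omega^{-1}\ba,r}$. For $t\in T_0$ we have $\eta_{\ba,r}\cdot\T_t=\overline{\alpha}(t)^{p^r}\eta_{\ba,r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\in M$. Since $\eta\cdot\T_{s_\ba}\in M$, it suffices to evaluate this class on the $U_\bb$ with $\bb\in\Pi_\aff$. For $\bb\neq\ba$ we get $0$ by Lemmas \ref{reflection}(b) and \ref{nonsimple}, because $s_\ba\bb$ is positive and not simple when $\langle\beta,\alpha^\vee\rangle<0$. For $\bb=\ba$, Lemma \ref{reflection}(a) gives
$$(\eta\cdot\T_{s_\ba})(u_\ba(y))=\eta(u_{-\ba}(-qy)),\qquad\text{where }u_{-\ba}(-qy)\in U_{-\ba+[F:\qp]}.$$
By \eqref{shift} and Lemma \ref{nonsimple}, this is $0$ outside the exceptional case. In the exceptional case it is $\eta(u_{\ba^*}(-y))$. This proves (a). Part (b) follows from $(\eta\cdot\T_\omega)(h)=\eta(\omega h\omega^{-1})$.
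\end{proof}

Recall that $\Ind_B^G(\overline{\alpha})$ is the space of locally constant $\xi:G\to C$ with $\xi(bg)=\overline{\alpha}(b)\xi(g)$ for $b\in B$, on which $G$ acts by right translation. Its $I_1$-invariants form the module denoted $\Ind_{\cH_T}^{\cH}(\overline{\alpha})$ in \cite{Koz}.

\begin{lemma}\label{ps}
In the exceptional case, with $\Pi=\{\alpha\}$, the $\cH$-module $M$ is isomorphic to $V:=\Ind_B^G(\overline{\alpha})^{I_1}$.
\end{lemma}

\begin{proof}
The set $B\backslash G/I_1$ is in bijection with $T\backslash N$, and $\overline{\alpha}$ is trivial on pro-$p$ groups. So restriction identifies $V$ with the two-dimensional space of functions $\xi:N\to C$ satisfying $\xi(tn)=\overline{\alpha}(t)\xi(n)$ for $t\in T$.

For $n\in N$, the root subgroup $n^{-1}u_{-\alpha}(F)n$ meets $I_1$ in one of the two groups $U_\bb\cong\zp$ with $\bb\in\Pi_\aff$. Let $v_n$ be the unique topological generator of this intersection of the form $n^{-1}u_{-\alpha}(p^m)n$ with $m\in\bbZ$. Then $v_{tn}=v_n^\varepsilon$, where $\varepsilon=p^{-\val(\alpha(t))}\alpha(t)\in\zp^\times$. Hence
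$$\Psi(\eta)(n):=\eta(v_n)$$
defines a linear map $\Psi:M\to V$. By Corollary \ref{basis} it is injective and $\dim M=2$, so it is bijective. It commutes with $\T_\omega$ for $\omega\in\tO$, because $\omega v_n\omega^{-1}=v_{n\omega^{-1}}$.

It remains to treat $s=s_\bb$ with $\bb\in\Pi_\aff$. Put $\xi=\Psi(\eta)$ and fix $n\in N$.

Suppose $v_n\in U_\bb$, so that $n$ carries $\beta$ to $-\alpha$. Then $sv_n^ps^{-1}$ generates $U_{\bb^*}$, so it equals $v_{ns^{-1}}$. Lemma \ref{reflection}(a) gives $(\eta\cdot\T_s)(v_n)=\xi(ns^{-1})$. On the other hand, the representatives \eqref{second} give
$$(\xi\cdot\T_s)(n)=\xi(ns^{-1})+\sum_{z\in\mu}\xi\big(nu_{-\bb}(z)\beta^\vee(z)^{-1}\big)=\xi(ns^{-1})+\sum_{z\in\mu}\overline{z}^{2}\xi(n)=\xi(ns^{-1}).$$

Suppose $v_n\in U_{\bb^*}$. Then $(\eta\cdot\T_s)(v_n)=0$ by Lemma \ref{action}(a). Now $nU_\bb n^{-1}\subset u_\alpha(F)$, so the representatives \eqref{first} give $(\xi\cdot\T_s)(n)=p\,\xi(ns^{-1})=0$.
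\end{proof}

\begin{thm}\label{main}
Let $p\geq5$, let $\Phi$ be irreducible, and let $a=\dim_C\Hom^{\mathrm{cts}}(\overline{T}_1,C)$.
\begin{enumerate}[(a)]
\item If $F=\qp$ and $\Pi=\{\alpha\}$, then $\Ind_B^G(\overline{\alpha})^{I_1}$ is a simple $\cH$-module, and
$$\HH^1(I_1,C)\cong\triv^{\oplus a}\oplus\Ind_B^G(\overline{\alpha})^{I_1}.$$
\item Otherwise,
$$\HH^1(I_1,C)\cong\triv^{\oplus a}\oplus\bigoplus_{\ba\in\Pi_\aff/\Omega}\ \bigoplus_{r=0}^{f-1}\fm_{\ba,r},$$
where $\fm_{\ba,r}$ is a simple supersingular $\cH$-module of dimension $|\Omega\ba|$. It is killed by $\T_{s_\bb}$ for every $\bb\in\Pi_\aff$. For $t\in T_0$, the operator $\T_t$ is diagonalizable on it, with eigenvalues $\overline{\alpha}(\omega t\omega^{-1})^{p^r}$ for $\omega$ running through $\tO$ modulo the stabilizer of $\ba$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{split}, we only have to describe $M$.

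(a) The formulas of Lemma \ref{action}(a) show that a nonzero submodule of $M$ contains one of the two basis vectors, and then the other. So $M$ is simple, and Lemma \ref{ps} identifies it.

(b) Let $\fm_{\ba,r}$ be the span of the $\eta_{\bb,r}$ with $\bb\in\Omega\ba$. By Corollary \ref{basis} and Lemma \ref{action}, $M$ is the direct sum of these submodules, and they have the stated dimensions and Hecke actions. The line $C\eta_{\ba,r}$ is stable under $\cH_\aff$, and $\T_{\alpha^\vee(z)}$ acts on it by $\overline{z}^{2p^r}$. This is not $1$ when $z$ generates $\mu$. By Subsection \ref{ss}, it only remains to show that $\fm_{\ba,r}$ is simple.

The $\T_\omega$ permute the lines $C\eta_{\bb,r}$ transitively, so it is enough to check that $T_0$ acts on these lines by distinct characters. Let $\bb\neq\bc$ lie in $\Omega\ba$. Since $q-1\geq4$, it suffices to find a cocharacter $\lambda$ with $\langle\beta-\gamma,\lambda\rangle\in\{2,3\}$, for then the two characters differ on $\lambda(\mu)$.

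If $\Phi$ is not of type $A_1$, then $\beta$ and $\gamma$ are nonproportional roots of the same length. So $\langle\gamma,\beta^\vee\rangle\in\{0,-1\}$, and we take $\lambda=\beta^\vee$. In type $A_1$, the constant terms of $\bb$ and $\bc$ are $0$ and $1$ in some order, so $W$ does not preserve the parity of constant terms. Hence $\langle\beta,X_*(\bT)\rangle$ contains an odd integer. It also contains $2$, so there is a $\lambda$ with $\langle\beta,\lambda\rangle=1$, and then $\langle\beta-\gamma,\lambda\rangle=2$.
\end{proof}

\section{Top cohomology and duality}

Assume now that $I_1$ is torsion-free, and put $d=[F:\qp]\dim\bG$. By theorems of Lazard and Serre \cite[\S I.4.5]{Ser}, every open subgroup $J\subset I_1$ is a Poincar\'e group of dimension $d$. Thus $\HH^d(J,C)$ is a line, the cup product pairing into it is perfect, and corestriction from an open subgroup is an isomorphism in degree $d$. If $J$ is uniform, then $\HH^d(J,C)=\bigwedge^d\HH^1(J,C)$ \cite[Theorem 5.1.5]{SW}.

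\begin{lemma}\label{orient}
If $g\in G$ normalizes an open subgroup $J\subset I_1$, then $g$ acts trivially on $\HH^d(J,C)$.
\end{lemma}

\begin{proof}
The group $J$ has a characteristic open uniform subgroup \cite[Corollary 4.3]{DDMS}, and corestriction commutes with $g$. So we may assume that $J$ is uniform. The logarithm then identifies $J$ with an $\Ad(g)$-stable $\zp$-lattice $L$ in the Lie algebra of $G$, and the Frattini quotient of $J$ with $L/pL$ \cite[Chapters 4 and 9]{DDMS}. Hence $g$ acts on $\HH^d(J,C)=\bigwedge^d\Hom(L/pL,C)$ by the reduction of $\det_{\qp}(\Ad g)^{-1}$. This determinant is the norm of $\det_F(\Ad g)^{-1}$. The algebraic character $\det_F\circ\Ad$ is trivial on $\bT$, as $\Phi=-\Phi$, and so it is trivial on $\bG$.
\end{proof}

The dual $\fm^*$ of a right $\cH$-module $\fm$ is made into a right module through the anti-automorphism $\T_g\mapsto\T_{g^{-1}}$.

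\begin{thm}\label{duality}
For $0\leq i\leq d$, the cup product gives an isomorphism of $\cH$-modules $\HH^i(I_1,C)^*\cong\HH^{d-i}(I_1,C)$. In particular, $\HH^d(I_1,C)\cong\triv$.
\end{thm}

\begin{proof}
Let $g$ be one of the $s_\ba$ or an element of $\tO$. Since $g^2$ normalizes $I_1$, the element $g$ normalizes $J:=I_1\cap gI_1g^{-1}$. For classes $\kappa$ and $\kappa'$ of degrees $i$ and $d-i$, the projection formula and Lemma \ref{orient} give
$$(\kappa\cdot\T_g)\smile\kappa'=\cores\big(g_*^{-1}\res\kappa\smile\res\kappa'\big)=\cores\big(\res\kappa\smile g_*\res\kappa'\big)=\kappa\smile(\kappa'\cdot\T_{g^{-1}}).$$
These $\T_g$ generate $\cH$, which proves the first claim. For the second, take $i=0$ and note that $\HH^0(I_1,C)=\triv$ is self-dual.
\end{proof}

\end{document}
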